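\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\su}{\mathsf u}
\newcommand{\sfp}{\mathsf p}
\newcommand{\st}{\mathsf t}
\newcommand{\sx}{\mathsf x}
\newcommand{\sT}{\mathsf T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Jac}{Jac}
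\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Blow-up of small solutions for quasi-linear NLS]{Finite time blow-up of small solutions to quasi-linear Hamiltonian Schr\"odinger equations on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that small smooth solutions of quasi-linear Hamiltonian Schr\"odinger equations on $\T^d$ can become singular in finite time, for every $d\geq1$, even if the equation is uniformly elliptic and its energy is positive definite. We construct one smooth nonlinearity for which every Sobolev space contains arbitrarily small trigonometric polynomials whose solutions have unbounded gradient in finite time. These solutions stay small in $H^1\cap L^\infty$, and all small smooth solutions of the same equation are almost global.
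\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper deals with the long time behaviour of small solutions to the quasi-linear Schr\"odinger equation
\begin{equation}\label{NLS}
\ii u_t-\Delta u+P(u)=0\,,\qquad x\in\T^d:=(\R/2\pi\Z)^d\,,
\end{equation}
whose nonlinearity
\[
P(u):=(\pa_{\bar u}F)(u,\nabla u)-\sum_{j=1}^d\pa_{x_j}\big[(\pa_{\bar u_{x_j}}F)(u,\nabla u)\big]
\]
is generated by a real function $F(y_0,\dots,y_d)$, smooth on $\C^{d+1}\simeq\R^{2d+2}$ and vanishing at least to third order at the origin. Complex derivatives are meant in the sense of Wirtinger. Smooth solutions conserve the Hamiltonian
\[
H(u):=\int_{\T^d}|\nabla u|^2+F(u,\nabla u)\,dx\,.
\]
The principal part of \eqref{NLS} is non-degenerate under the following condition, taken from \cite{FI}.

\begin{hypo}{\bf (Global ellipticity).}\label{hyp}
The quantities
\[
\mathtt a:=\sum_{j,k=1}^d\xi_j\xi_k\,\pa_{y_j}\pa_{\bar y_k}F(y)\,,\qquad
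\mathtt b:=\sum_{j,k=1}^d\xi_j\xi_k\,\pa_{\bar y_j}\pa_{\bar y_k}F(y)
\]
are such that $1+\mathtt a$ and $(1+\mathtt a)^2-|\mathtt b|^2$ have positive lower bounds for $y\in\C^{d+1}$ and $\xi\in\R^d$, $|\xi|=1$.
\end{hypo}

Under this hypothesis Feola-Iandoli \cite{FI} proved that a datum in $H^s$, $s>2d+11$, has a unique solution in $C^0H^s\cap C^1H^{s-2}$, on a time interval depending only on its $H^s$ norm. They left open whether small solutions are global, and the problem is raised again in \cite{FGI}. If the energy has no sign there is a trivial obstruction: for $F=-\frac23\Im u^3$, real solutions independent of $x$ obey $\dot u=u^2$. The real question concerns equations whose energy keeps small solutions near the origin. On the circle, a singularity then requires a transfer of energy to infinite frequency in finite time. We prove that such a transfer can occur.

\begin{theorem}{\bf (Blow-up from small data).}\label{main}
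Let $d\geq1$ and $0<\gamma\leq1/4$. There exists a smooth real function
\[
F(u,\nabla u)=G(u)+K(u,\pa_{x_1}u)
\]
with the following properties.
\begin{enumerate}
\item[$(i)$] $G$ vanishes to infinite order at $0$, is positive elsewhere, and equals $|u|^2$ for $|u|\geq1$.
\item[$(ii)$] $K(u,p)=0$ for $|p|\leq1$, and $|K|\leq\gamma$, $|\nabla_p^2K|\leq\gamma$ on $\C^2$. In particular Hypothesis \ref{hyp} holds.
\item[$(iii)$] For every $s\geq0$ and $\e>0$ there are a trigonometric polynomial $u_0$ with $\|u_0\|_{H^s}\leq\e$, a time $0<T<\infty$ and a solution $u\in C^\infty([0,T)\times\T^d)$ of \eqref{NLS} with $u(0)=u_0$, such that
\[
\sup_{0\leq t<T}\big(\|u(t)\|_{H^1}+\|u(t)\|_{L^\infty}\big)\leq\e\,,\qquad
\limsup_{t\to T}\|\nabla u(t)\|_{L^\infty}=+\infty\,.
\]
\end{enumerate}
\end{theorem}

Here $|\nabla_p^2K|$ is the operator norm of the real Hessian in $p$. Some remarks on this statement are in order.

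\begin{itemize}
\item The function $F$ depends neither on $s$ nor on $\e$, so blow-up data accumulate at zero in $C^\infty(\T^d)$. The solution in $(iii)$ is the maximal solution given by \cite{FI}, and $\|u(t)\|_{H^s}\to\infty$ as $t\to T$ for every $s>2d+11$.

\item One has $H(u)\geq(1-\gamma)\|\nabla u\|_{L^2}^2+\int G(u)\,dx$. Hence the origin is a strict minimum of the energy, and it is Lyapunov stable in $H^1$ for as long as solutions stay smooth. For $d=1$ and $K=0$ this bound gives global regularity for all smooth data. The singularity is therefore due to the dependence of $F$ on the gradient, although $K$ and its contribution to the principal symbol are as small as we wish.

\item While $|\nabla u|\leq1$ the equation is semilinear, and $\|P(u)\|_{H^s}\lesssim_N\|u\|_{H^s}^{N+1}$ for small $u$, every $N$ and $s>d/2+1$. Data of size $\e$ thus live for a time at least $c_N\e^{-N}$. The example shows that almost global existence together with energy stability does not imply global existence.

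\item The nonlinearity is built for the purpose. It is neither analytic nor gauge invariant, and we do not claim bounds on the $u$-derivatives of $K$ as $|p|\to\infty$. The theorem answers the question for the class considered in \cite{FI}. It does not decide it for the gauge invariant models of \cite{FGI}.
\end{itemize}

We know of no earlier example of finite time blow-up, from data arbitrarily small in $C^\infty$, for a Hamiltonian Schr\"odinger equation with positive definite energy on a compact manifold. The local theory on the circle is due to Baldi-Haus-Montalto \cite{BHM} and Feola-Iandoli \cite{FI1}, and Iandoli \cite{Ian} lowered the regularity required in \cite{FI} to $s>d/2+3$. Long lifespans for small solutions were obtained, under non-resonance conditions, by Feola-Iandoli \cite{FI2} on the circle, following Berti-Delort \cite{BD}, and by Feola-Gr\'ebert-Iandoli \cite{FGI} in higher dimension. On $\R^d$, where one has the local theory of Kenig-Ponce-Vega \cite{KPV} and Marzuola-Metcalfe-Tataru \cite{MMT}, dispersion gives global small solutions for several classes of equations, see \cite{dBHS,IT}.

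The known instability results for small data on tori concern growth of norms. After Bourgain \cite{Bou}, Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT} obtained arbitrarily large finite growth for the cubic equation on $\T^2$, and Chen \cite{Chen} recently obtained $H^s$ norms diverging in infinite time. In the quasi-linear setting, large finite growth was proved by Maspero-Murgante \cite{MM} for a fractional model on the circle and by Cacchi\`o-Giuliani-Iandoli-Scandone \cite{CGIS} on $\T^2$. Finite time singularities on tori are known for data which are not small. We mention Burq-G\'erard-Tzvetkov \cite{BGT} for the focusing cubic equation, Chen-Lenzmann \cite{CL} for the Calogero-Sutherland equation above the critical mass, and \cite{OAI} for a defocusing equation on $\T^{12}$.

Let us describe the proof, which is one dimensional and has two parts. The first part produces a large gradient from small data by means of a semilinear term $\delta G$. For $\delta\to0$ the motion follows the resonant system of $G$. We use one resonance to move a fixed fraction of the energy to a high mode, and a second one to share it among $n$ modes, which increases the gradient by a factor of order $\sqrt n$. The use of finite dimensional resonant subsystems comes from \cite{CKSTT}, see also Gr\'ebert-Thomann \cite{GT} for the circle. The equation is autonomous, so we need a device which switches from one resonance to the other. This is the role of a \emph{harmonic} potential, which in the resonant system moves the mean value of the solution and nothing else.

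In the second part we modify $F$ near values of $(u,u_x)$ which the solution reaches for the first time. The modification emits a wave of frequency $1/h$ and amplitude $\alpha h^{3/2}$. The wave is chirped, so it focuses at a prescribed point, where it adds $\ii\alpha$ to the gradient. The main estimate is that the Hessian in $u_x$ of the modification is $O(\alpha)$ \emph{uniformly in $h$}. We can therefore send as many waves as we like to the same point without losing ellipticity. The next source is placed inside the resulting peak, and infinitely many such steps fit in a finite time. The idea of constructing the nonlinearity together with the solution is due to Tao \cite{Tao1,Tao2}, who treated large solutions of semilinear systems, where the target space has room to embed space-time. Here the equation is scalar and $(t,x)\mapsto u(t,x)$ is far from injective on the source. Dispersive focusing is the mechanism studied by Bona-Saut \cite{BS}.

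Section \ref{sec:2} introduces the resonant system and the notion of fresh point. Sections \ref{sec:3} and \ref{sec:4} contain the two parts described above, and Section \ref{sec:5} combines them to prove Theorem \ref{main}.

\section{Functional setting}\label{sec:2}
We take $d=1$ until the last lines of the paper. We expand $u=\sum_qu_qe^{\ii qx}$ and set
\[
\|u\|_{H^s}^2:=\sum_q(1+q^2)^s|u_q|^2\,,\qquad\|u\|_{\cA}:=\sum_q|u_q|\,,\qquad E(u):=\sum_qq^2|u_q|^2\,.
\]
The norm $\|\cdot\|_{\cA}$ is submultiplicative and is controlled by the $H^1$ norm. By the Cauchy-Schwarz inequality, if $u_0$ denotes the mean value,
\begin{equation}\label{five}
E(u)\leq6\quad\Longrightarrow\quad\|u-u_0\|_{\cA}\leq\sqrt2\,\pi<5\,.
\end{equation}
The arguments of $F$ are denoted by $(\su,\sfp)\in\C^2$ and are called \emph{jets}. The jet of a function is $Ju:=(u,u_x)$. Equation \eqref{NLS} reads
\begin{equation}\label{eq}
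\cL u=P_F(u)\,,\qquad\cL:=-\ii\pa_t+\pa_x^2\,,\qquad P_F(u):=F_{\bar\su}(Ju)-\pa_x\big[F_{\bar\sfp}(Ju)\big]\,.
\end{equation}
Note that $P_F$ is linear in $F$. The free flow is $S(t)e^{\ii qx}=e^{\ii(qx+q^2t)}$.

\smallskip\noindent{\bf Notation.}
We set $\langle z,z'\rangle:=\Re(\bar zz')$, so that $dF=2\langle F_{\bar\su},d\su\rangle+2\langle F_{\bar\sfp},d\sfp\rangle$. We fix a smooth function $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{The resonant system}
For a smooth real function $G(\su)$ we define
\[
X_G(a):=\frac1{2\pi}\int_0^{2\pi}S(-t)\big[\ii G_{\bar\su}(S(t)a)\big]\,dt\,.
\]
The $q$-th Fourier coefficient of $X_G(a)$ is the coefficient of $e^{\ii(qx+q^2t)}$ in $\ii G_{\bar\su}(S(t)a)$. For integer $s\geq2$, this vector field is Lipschitz on bounded subsets of $H^s$. We call $\dot a=X_G(a)$ the \emph{resonant system} of $G$, and we denote its time by $\sigma$.

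\begin{lemma}\label{lem:res}
Let $a\in C^1([0,\Sigma];H^s)$ solve the resonant system of $G$.

\noindent$(i)$ $E(a(\sigma))$ is constant.

\noindent$(ii)$ If $G(\bar\su)=-G(\su)$ and $a(0)$ has real Fourier coefficients, then so does $a(\sigma)$.

\noindent$(iii)$ For small $\delta>0$ the solution of $\cL v=\delta G_{\bar\su}(v)$, $v(0)=a(0)$, exists on $[0,\Sigma/\delta]$, and $\|v(t)-S(t)a(\delta t)\|_{H^s}\to0$ uniformly on this interval as $\delta\to0$.

\noindent$(iv)$ If $G=-2\Im\varphi$ with $\varphi$ holomorphic near the closed disc of centre $a_0$ and radius $\|a-a_0\|_{\cA}$, then $X_G(a)$ is the constant function $\overline{\varphi'(a_0)}$.
\end{lemma}

\begin{proof}
$(i)$ The derivative of $E$ is the space-time mean of $-\pa_t[G(S(t)a)]$, which is zero by periodicity.

$(ii)$ The function $N:=\ii G_{\bar\su}$ satisfies $N(\bar\su)=\overline{N(\su)}$. A free wave $v$ has real coefficients if and only if $v(-t,-x)=\overline{v(t,x)}$, and this symmetry passes to $N(v)$.

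$(iii)$ The function $b(t):=S(-t)v(t)$ solves an ordinary differential equation in $H^s$ whose vector field is $2\pi$-periodic in time, has mean $\delta X_G$, and has size and Lipschitz constant $O(\delta)$ on bounded sets. Hence
\[
b(t+2\pi)=b(t)+2\pi\delta X_G(b(t))+O(\delta^2)\,.
\]
The function $a(\delta t)$ satisfies the same relation, and we conclude by the discrete Gr\"onwall lemma.

$(iv)$ One has $\ii G_{\bar\su}=\overline{\varphi'}$. All the time frequencies of $S(t)a-a_0$ are positive. Expanding $\varphi'$ in power series at $a_0$, we see that those of $\overline{\varphi'(S(t)a)}-\overline{\varphi'(a_0)}$ are negative. None of them equals $q^2$.
\end{proof}

\subsection{Linear jets and fresh points}
Let $\ell:\C\to\R$ be an affine function. We denote by $\cN(F)$ the open set of jets near which
\[
F(\su,\sfp)=\ell(\su)+d\Gamma_{\su}(\sfp)
\]
for some smooth real function $\Gamma(\su)$. The second summand is a null Lagrangian. Thus $\nabla_\sfp^2F=0$ on $\cN(F)$, and wherever $Ju\in\cN(F)$ equation \eqref{eq} reduces to $\cL u=\ell_{\bar\su}$, with constant right hand side. At such points the Jacobian of $(t,x)\mapsto u(t,x)$ is, up to orientation,
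\begin{equation}\label{jac}
\Jac u:=\Im(\bar u_xu_t)=-\tfrac12\pa_x\big[\cM(Ju)\big]\,,\qquad\cM(\su,\sfp):=|\sfp|^2-\ell(\su)\,.
\end{equation}

We call a function on $\T$ \emph{primitive} if it is not invariant under any non-trivial translation. Equivalently, its Fourier support generates $\Z$, which is an open condition in $L^\infty$. A point $(t_*,x_0)$ is \emph{fresh} for $u$ if $Ju$ does not take the value $Ju(t_*,x_0)$ at any other point of $[0,t_*]\times\T$.

\begin{definition}{\bf (Admissible configurations).}
We say that $(F,w,t_*,x_0,\cD)$ is \emph{admissible} if $t_*>0$ and, for some affine $\ell$:
\begin{enumerate}
\item[(A1)] $w$ is a smooth solution of \eqref{eq} on $[0,t_*]$, $Jw(t_*,\T)\subset\cN(F)$, and $w(t_*)$ is primitive;
\item[(A2)] $\cD\subset\C$ is open, $w(t_*,x_0)\in\cD$, and $F=\ell$ on $\cD\times\C$;
\item[(A3)] $(t_*,x_0)$ is fresh for $w$, and $\Jac w(t_*,x_0)\neq0$.
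\end{enumerate}
\end{definition}

\begin{lemma}{\bf (Selection of a fresh point).}\label{lem:fresh}
Let $u$ be a smooth solution of \eqref{eq} on $[0,T]$, with $u(T)$ primitive and $Ju\in\cN(F)$ on $[T',T]\times\T$. Let $\cU\subset\C^2$ be an open set which $Ju$ does not meet for $t\leq T'$. If $Ju\in\cU$ and $\Jac u\neq0$ at some point, then the same holds at a fresh point $(t_*,x_0)$ with $T'<t_*<T$. Moreover $u(t_*)$ is primitive.
\end{lemma}

\begin{proof}
On $[T',T]$ the moduli $|u_q|$, $q\neq0$, are constant, so $u(t)$ is primitive. The image under $u$ of the set where $Ju\in\cU$ and $\Jac u\neq0$ has interior points. By Sard's theorem one of them is a regular value of $u$ on $[T',T]\times\T$ which is not taken for $t=T',T$. Over a small disc around this value, the preimages in $[T',T]\times\T$ are given by finitely many smooth maps $\su\mapsto(t_i(\su),x_i(\su))$. Along at least one of them $Ju\in\cU$.

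We claim that for $i\neq l$ the closed set where $t_i=t_l$ and $u_x(t_i,x_i)=u_x(t_l,x_l)$ has empty interior. Otherwise there is a smooth function $\kappa\not\equiv0\bmod2\pi$ such that $Ju(t,x+\kappa(t,x))=Ju(t,x)$ on an open set where $u_x\neq0$. Differentiating the first component in $x$ gives $\kappa_x=0$. Then $u_{xx}$, hence $u_t$, takes the same value at the two points, and differentiating in $t$ gives $\kappa_t=0$. So, for a constant $\kappa\notin2\pi\Z$, the free wave $u(t,x+\kappa)-u(t,x)$ vanishes on an open set. The only characteristic lines of $\cL$ are $t={\rm const}$. By Holmgren's theorem \cite[Theorem 8.6.8]{Hor} the wave vanishes for all $x$ at some time, which contradicts primitivity.

Take $\su$ in the disc and outside these sets. Among its preimages at which $Ju\in\cU$, one with the smallest time is fresh.
\end{proof}

\section{The resonant cascade}\label{sec:3}
The aim of this section is the following result.

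\begin{proposition}{\bf (Large gradient from low modes).}\label{prop:cascade}
There is an absolute constant $\rho$ with the following property. For any integer $s\geq2$ and any $R>0$ there are a real function $G\in C_c^\infty(\{|\su|<\rho\})$ and a trigonometric polynomial $v^{\rm in}$, with
\begin{equation}\label{datum}
\|v^{\rm in}-(-30+e^{-\ii x}+e^{2\ii x})\|_{H^s}<1\,,
\end{equation}
such that, for arbitrarily small $\delta>0$, there is an admissible configuration $(\delta G,v,t_*,x_0,\cD)$ with $v(0)=v^{\rm in}$, $\sup|v|<\rho$, $\cD\subset\{|\su|<\rho\}$ and $|v_x(t_*,x_0)|>R$.
\end{proposition}

Both resonances come from the polynomials $\mathcal G_m(\su):=2\Im(\bar\su\su^m)$, for which
\begin{equation}\label{force}
\ii\pa_{\bar\su}\mathcal G_m=\su^m-m\su\bar\su^{m-1}\,.
\end{equation}
We use the quadratic polynomial $\Phi(q):=(q+1)(q-2)\geq-2$, $q\in\Z$. Observe that
\begin{equation}\label{Phi}
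q=\sum_{i=1}^mq_i\,,\quad q^2=\sum_{i=1}^mq_i^2\quad\Longrightarrow\quad\Phi(q)=\sum_{i=1}^m\Phi(q_i)+2(m-1)\,.
\end{equation}

\subsection{Transfer to one high mode}

\begin{lemma}\label{lem:one}
Let $r\equiv1\bmod3$ be a large prime, $k:=r-1$ and $D:=k(k-1)/2$. The solution of the resonant system of $\mathcal G_D$ with datum $e^{-\ii x}+e^{2\ii x}$ takes, at some time $T_1>0$, the value
\begin{equation}\label{mid}
a_{-1}e^{-\ii x}+a_2e^{2\ii x}+k^{-1}e^{\ii kx}\,,\qquad0<a_{-1},a_2<1\,.
\end{equation}
\end{lemma}

\begin{proof}
We first show that the span of the modes $-1,2,k$ is invariant. Note that $2(D-1)=\Phi(k)=r(r-3)$.

Consider a resonant monomial of $\su^D$ with output mode $q$, in which the modes $-1,2,k$ occur $m_1,m_2,j$ times. By \eqref{Phi}, $\Phi(q)=(j+1)\Phi(k)$. If $j=0$, then $q\in\{k,1-k\}$, and $q^2-2q=3m_1$, $q^2+q=6m_2$. Since $3$ divides $k$, this excludes $q=1-k$. For $q=k$ we find
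\[
m_1=k(k-2)/3\,,\qquad m_2=k(k+1)/6\,,
\]
and these integers do give a resonance of degree $D$.

Suppose $j\geq1$. We have $jk-D\leq q$ and $q^2\leq jk^2+4D$, so $j\leq k/2+\sqrt{j+2}$. Hence $j\leq3k/5$ for large $k$. The prime $r$ divides $\Phi(q)=\Phi(1-q)$. Replacing $q$ by $1-q$ if necessary, we can write $q+1=lr$. Then $\Phi(q)=(j+1)\Phi(k)$ becomes
\[
j+1=l^2+\frac{3l(l-1)}{r-3}\,.
\]
Thus $l^2\leq j+1$, and $r-3$ divides $l(l-1)$. But $0\leq l(l-1)\leq l^2+|l|<r-3$ for large $r$. So $l\in\{0,1\}$ and $j\leq0$, a contradiction.

Consider now a resonant monomial of $\su\bar\su^{D-1}$, with unconjugated mode $q'$, conjugated modes $q_i$ and output $q$. By \eqref{Phi}, $\Phi(q')=\Phi(q)+\sum\Phi(q_i)+\Phi(k)$. As $\Phi(q)\geq-2$, this forces $q'=k$ and $q,q_i\in\{-1,2\}$. The span is therefore invariant.

For real coefficients the system is, with $\mathtt c:=\binom D{m_1}$,
\[
\dot a_k=\mathtt c\,a_{-1}^{m_1}a_2^{m_2}\,,\qquad
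\dot a_{-1}=-\mathtt cm_1a_ka_{-1}^{m_1-1}a_2^{m_2}\,,\qquad
\dot a_2=-\mathtt cm_2a_ka_{-1}^{m_1}a_2^{m_2-1}\,.
\]
Along our solution $a_{-1}^2=1-m_1a_k^2$ and $a_2^2=1-m_2a_k^2$. Since $m_1,m_2\leq k^2/3$, the speed $\dot a_k$ has a positive lower bound while $0\leq a_k\leq1/k$.
\end{proof}

\subsection{Splitting of the high mode}

\begin{lemma}\label{lem:split}
Let $n\geq8$ be a power of $2$. There are $\xi\in\mathbb Q^n$ with $\sum\xi_i^2=1$ and a sign $\varsigma$ such that the following holds for all large integers $k$ with $k\xi\in\Z^n$, and all $b>0$. Let $a^*$ be the sum of a function of the form \eqref{mid} and of $b\sum_i\sign(\xi_i)e^{\ii k\xi_ix}$. Then the solution of the resonant system of $\varsigma\mathcal G_n$ with datum $a^*$ has zero mean and satisfies, at some time $T_2>0$,
\begin{equation}\label{peak}
\|a_x\|_{\cA}\geq\sqrt n/2\,,\qquad\sum_qqa_q\geq\|a_x\|_{\cA}-2\,.
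\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbb S:=\{\xi\in\R^n:\sum\xi_i=\sum\xi_i^2=1\}$. This sphere contains the basis vectors $e_i$, so its rational points are dense by stereographic projection. It also contains a point with coordinates $(1\pm\sqrt{n-1})/n$, each sign occurring $n/2$ times, at which $\sum|\xi_i|=\sqrt{n-1}$. For $\nu\in\Z^n$ let
\[
Q_\nu(\xi):=(\nu\cdot\xi)^2-\sum_i\nu_i\xi_i^2\,.
\]
Suppose that $Q_\nu$ vanishes on $\mathbb S$. Testing at $e_i$ gives $\nu\in\{0,1\}^n$. Testing at the permutations of $(\frac23,\frac23,-\frac13,0,\dots,0)$ then gives $\nu\in\{0,e_1,\dots,e_n,\mathbf1\}$, where $\mathbf1:=(1,\dots,1)$. For any other $\nu$ the zero set of $Q_\nu$ is nowhere dense in $\mathbb S$. We can thus fix a rational $\xi\in\mathbb S$ with distinct coordinates, different from $0$ and $1$, such that $\sum|\xi_i|\geq\sqrt n/2$ and $Q_\nu(\xi)\neq0$ for all those other $\nu$ with $\max|\nu_i|\leq n$. Set $q_i:=k\xi_i$.

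Consider a monomial of \eqref{force}, with $m=n$, in the modes $k,q_i,-1,2$. Let $n_0,n_i,m_1,m_2$ be their net exponents, conjugated factors counting negatively. Set $\nu_i:=n_i+n_0$ and $\beta:=2m_2-m_1$. The monomial has wave number $k\nu\cdot\xi+\beta$, and it is resonant if and only if
\[
k^2Q_\nu(\xi)+2k\beta\,\nu\cdot\xi+\beta^2-(m_1+4m_2)=0\,.
\]
There are finitely many cases, so for large $k$ the three coefficients of this polynomial in $k$ must vanish. In particular $\nu\in\{0,e_i,\mathbf1\}$.

The case $\nu=0$ does not occur. For $\su^n$ it would mean that only the modes $-1,2$ are present, and \eqref{Phi} would give $n=\beta(\beta-1)/2$, which is not a power of $2$ larger than $1$. For $\su\bar\su^{n-1}$ it would force $n_0=n_i=0$, hence $m_1+m_2=2-n$ and $\beta^2=m_1+4m_2\leq5-n<0$.

If $\nu\neq0$, then $\nu\cdot\xi\neq0$, so $\beta=m_1+4m_2=0$, that is $m_1=m_2=0$. The sum of the net exponents is then $\sum\nu_i+(1-n)n_0$. For $\su^n$ it equals $n$ and all exponents are non-negative, which leaves only $\prod_ia_{q_i}$, with output $k$. For $\su\bar\su^{n-1}$ it equals $2-n$ and $n_0\leq1$, which leaves only $a_k\prod_{l\neq i}\bar a_{q_l}$, with output $q_i$.

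Hence the span of our modes is invariant and $a_{-1},a_2$ are constant. Take $\varsigma:=-\prod\sign(\xi_i)$. The solution has $a_{q_i}=\sign(\xi_i)b(\sigma)$, where
\[
\dot a_k=-n!\,b^n\,,\qquad\dot b=n!\,a_kb^{n-1}\,.
\]
Here $a_k^2+b^2$ is constant and $b$ increases while $a_k>0$. So $a_k$ vanishes at a finite time $T_2$, when $b\geq1/k$. At this time $\|a_x\|_{\cA}\geq\sum|\xi_i|$, and $qa_q\geq0$ for all $q\neq-1$. This gives \eqref{peak}.
\end{proof}

\subsection{The harmonic clock}

\begin{proof}[{\bf Proof of Proposition \ref{prop:cascade}}]
Let $n$ be a power of $2$, large in terms of $R$, and let $\xi$ be as in Lemma \ref{lem:split}. By Dirichlet's theorem there are arbitrarily large primes $r$ such that $k=r-1$ is divisible by $3$ and $k\xi\in\Z^n$. We fix one for which both lemmas apply. Define $a^*$ by adding to the state \eqref{mid} of Lemma \ref{lem:one} the modes $q_i$ as in Lemma \ref{lem:split}. Note that $E(a^*)=5+k^2b^2$. We take $b$ so small that $E(a^*)\leq6$ and that the flow of $\mathcal G_D$ with the zero mode frozen at $0$, run backward for a time $T_1$, takes $a^*$ within distance $1/2$ of $e^{-\ii x}+e^{2\ii x}$ in $H^s$. This fixes $T_2$.

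{\bf The potential.} On the strip $|\Im\su|<20$ consider the holomorphic function
\[
\omega(\su):=\tanh\Big(\frac{\su+30}{20}\Big)\tanh^2\Big(\frac{\su}{20}\Big)\,.
\]
It tends to $1$ exponentially as $\Re\su\to+\infty$. Let $\varphi$ be its primitive such that $\varphi(\su)-\su\to0$ there. For an absolute constant $Z\geq30$ chosen below and parameters $\Lambda\gg1$, $\mu\in\R$, set
\begin{align*}
G_0&:=-2\Im\big[\su+\chi_0(\Re\su-Z)(\varphi(\su)-\su)\big]\,,\\
G_*&:=\chi_0\big(\tfrac16|\Re\su+30|\big)\,\mathcal G_D(\su+30)+\chi_0\big(\tfrac16|\Re\su|\big)\,\varsigma\mathcal G_n(\su)\,,\\
G&:=\Lambda G_0-2\mu\Im\su+G_*\,.
\end{align*}
Let $a(\sigma)$ solve the resonant system of $G$ with $a(0)=-15+a^*$, and write $a=a_0+a'$. By Lemma \ref{lem:res}$(i)$-$(ii)$ and \eqref{five}, $a_0$ is real and $\|a'\|_{\cA}<5$. So only the strip $|\Im\su|<5$ matters. All derivatives of $G$ of positive order are bounded there, and the Moser estimate shows that $a$ is global in $H^s$. By Lemma \ref{lem:res}$(iv)$, as long as $a_0\leq Z-5$,
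\begin{equation}\label{clock}
\dot a_0=\Lambda\omega(a_0)+\mu+f\,,\quad|f|\leq C_*\,,\qquad\dot a'=X'(a_0,a')\,.
\end{equation}
Here $f$ and $X'$ are the mean value and the mean-free part of $X_{G_*}(a)$, and $C_*$ does not depend on $\Lambda,\mu$. The field $X'$ is Lipschitz on bounded sets and satisfies $\|X'\|_{H^s}\lesssim1+\|a'\|_{H^s}$. For $a_0=-30$ it is the mean-free part of the field of $\mathcal G_D$ at $a'$, and for $a_0=0$ that of $\varsigma\mathcal G_n$. From now on $|\mu|\leq C_*+1$ and $\Lambda\to\infty$.

{\bf Negative times.} The function $\omega$ is negative on $(-\infty,-30)$ and positive on $(-30,0)$. Going backward in time, $a_0$ enters any given neighbourhood of $-30$ within a time $O(1/\Lambda)$ and stays there. Thus $a_0\to-30$ in $L^1(-T_1,0)$ and at $\sigma=-T_1$. By Gr\"onwall's lemma and the choice of $b$, the function $a(-T_1)$ satisfies \eqref{datum} for large $\Lambda$.

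{\bf The exit zone.} Suppose $a_0\geq Z-5$. On the range of $S(t)a$ we have $G=-2(\Lambda+\mu)\Im\su+\Lambda g$, where the $C^3$ norm $\e_Z$ of $g$ on $\{\Re\su\geq Z-10,\ |\Im\su|\leq5\}$ tends to $0$ as $Z\to\infty$. Since $E(a)\leq6$, we get
\[
\dot a_0\geq\Lambda/2\,,\qquad
\|\dot a_x\|_{\cA}\lesssim\Lambda\sup_t\|(\nabla^2g)(S(t)a)\|_{H^1}\|a_x\|_{\cA}\lesssim\Lambda\e_Z\|a_x\|_{\cA}
\]
for large $Z$, with absolute implicit constants. The mean value goes from $Z-5$ to $Z+20$ in a time at most $50/\Lambda$. We fix $Z$ so large that, during this passage, $a_x$ changes in $\cA$ by at most a quarter of its initial norm.

{\bf Positive times.} If $\mu=-C_*-1$, then $a_0$ cannot cross $0$. If $\mu=C_*+1$, then $\dot a_0\geq\Lambda\omega(a_0)+1$ on $[-15,Z-5]$, so $a_0$ passes $Z+20$ in a time $o(1)$. By continuity we can choose $\mu=\mu(\Lambda)$ such that $a_0(T_2)=Z+20$. For each $\eta>0$ we have $\dot a_0\gtrsim_\eta\Lambda$ whenever $a_0\geq-15$ and $|a_0|\geq\eta$. Consequently $a_0\to0$ in $L^1(0,T_2)$, and the time $\sigma'$ at which $a_0=Z-5$ tends to $T_2$. By \eqref{clock} and Gr\"onwall's lemma, $a'(\sigma')$ converges in $H^s$ to the state satisfying \eqref{peak}. Taking the exit zone into account, we obtain for large $n$ and $\Lambda$
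\begin{equation}\label{peak2}
\sum_qqa_q(T_2)>\sqrt n/8\,.
\end{equation}
We fix $\Lambda$. We then let $v^{\rm in}$ be a Fourier truncation of $a(-T_1)$ of high order, and we replace $a$ by the solution with $a(-T_1)=v^{\rm in}$. This preserves \eqref{datum} and \eqref{peak2}, and gives $|a_0(T_2)-Z-20|<1$.

{\bf Back to the equation.} Let $\rho:=Z+50$. We multiply $G$ by a cut-off function supported in $\{|\su|<\rho,\ |\Im\su|<20\}$ and equal to $1$ on $\{-40\leq\Re\su\leq Z+30,\ |\Im\su|\leq10\}$. Take $\delta$ small with $T:=(T_1+T_2)/\delta\in2\pi\Z$, and let $v$ solve $\cL v=\delta G_{\bar\su}(v)$ with $v(0)=v^{\rm in}$. It is smooth, and by Lemma \ref{lem:res}$(iii)$
\[
|v(t,x)-a_0(\delta t-T_1)|<5\,,\qquad|v_x(T,0)|>\sqrt n/8\,,\qquad\min_x|v_x(T,x)|^2\leq7\,.
\]
The function $\delta G$ coincides with an affine function $\ell$, with $|\ell|\leq1$, on
\[
\cD:=\{Z+2<\Re\su<Z+30,\ |\Im\su|<10\}\,.
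\]
Let $T'$ be the time at which $a_0(\delta t-T_1)=Z+8$, and let $\cU:=\{\Re\su>Z+13,\ |\sfp|>R\}$. Then $v\in\cD$ for $t\geq T'$, and $Jv\notin\cU$ for $t\leq T'$. At time $T$ we have $\Re v>Z+13$, and $\cM(Jv)$ takes all values between $8$ and $n/64-1$. For large $n$, \eqref{jac} therefore gives a point where $Jv\in\cU$ and $\Jac v\neq0$. Finally $v^{\rm in}$ is primitive, because its mode $-1$ is non-zero by \eqref{datum}. By translation invariance and backward uniqueness, $v(T)$ is primitive too. Lemma \ref{lem:fresh} concludes the proof.
\end{proof}

\section{Focusing pulses}\label{sec:4}
In this section we fix $t_*>0$, an interval $I=[x_-,x_+]\subset(0,2\pi)$, an open disc $\cD$ and a constant $M\geq1$. We set $c:=x_-/20$. We consider pairs $(F,w)$ which satisfy (A1) and the following conditions:
\begin{enumerate}
\item[(B1)] $F=\ell$ on $\cD\times\C$, $w(t_*,0)\in\cD$, and $w(t_*,I)\cap\overline{\cD}=\emptyset$;
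\item[(B2)] all points of $\{t_*\}\times I$ are fresh for $w$, and at these points
\[
|w_x|+|w_t|<M\,,\qquad\Re w_x>1/M\,,\qquad|\Jac w|>1/M\,.
\]
\end{enumerate}
The interval $I$ is the source, and $x=0$ is the focus.

\begin{proposition}{\bf (Emission of a pulse).}\label{prop:pulse}
There is $\alpha>0$, depending only on $I$, $M$ and $\gamma$, with the following property. If $(F,w)$ satisfies {\rm(A1), (B1), (B2)}, then for all small $h>0$ there are a real function $K\in C_c^\infty(\C^2)$ and a function $u$ such that:

\noindent$(i)$ $(F+K,u)$ satisfies {\rm(A1), (B1), (B2)}, $u=w$ for $t\leq t_*-4h$, and $Ju\in\cN(F+K)$ for $t_*-ch\leq t\leq t_*$;

\noindent$(ii)$ $|\nabla_\sfp^2K|\leq\gamma$ and $\supp K\subset\cN(F)$; as $h\to0$, $\sup|K|\to0$ and $\supp K$ is eventually contained in any neighbourhood of $Jw(t_*,I)$;

\noindent$(iii)$ as $h\to0$, $u-w\to0$ uniformly, $u_x-w_x\to0$ uniformly outside the set
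\[
\Omega:=\{(t,x):t>t_*-ch\,,\ u(t,x)\in\cD\}\,,
\]
and $u_x(t_*,0)-w_x(t_*,0)\to\ii\alpha$.
\end{proposition}

The threshold for $h$ depends on $(F,w)$, but $\alpha$ does not. The proof takes the rest of the section. We shift time so that $t_*=0$ and we write $\tau:=t/h$. By (A1), $\cL w=\ell_{\bar\su}$ near $t=0$, and we use this equation to continue $w$ to small positive times. Let $I'\subset[\frac45x_-,2\pi)$ be a compact interval containing $I$ in its interior, and so close to $I$ that the inequalities in (B2) hold on $Q:=[-5h,0]\times I'$ for small $h$.

\smallskip\noindent{\bf Notation.}
The number $\alpha\in(0,1]$ is fixed while $h\to0$. The letter $C$ denotes constants depending only on $I$, $M$ and on cut-off functions chosen in terms of $I$. All inequalities are meant for $h$ small depending on $w$ and $\alpha$. A family of functions is \emph{slow} if all its derivatives in $(\tau,x)$ are bounded as $h\to0$. It is $O(h^\infty)$ if all its derivatives are $O(h^N)$ for every $N$. We write $f=\cO(\kappa)$ if, for all $m,n\geq0$,
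\[
\limsup_{h\to0}\ \kappa^{-1}\sup_Q|(h^2\pa_t)^m(h\pa_x)^nf|\leq C_{m,n}\,,
\]
where $C_{m,n}$ is a constant of the same type as $C$. We write $\cO_w$ if these constants may depend on $w$. Note that a slow function bounded by $C$ is $\cO(1)$, and that $\cO_w(h^{1/2})$ implies $\cO(\alpha)$.

\subsection{The wave}
Fix a real $g\in C_c^\infty((1,2))$ with $\int\xi g(\xi)\,d\xi=1$, and consider the free wave on the line
\[
V(t,x):=\alpha h\int g(\xi)e^{\ii(\xi x+\xi^2\tau)/h}\,d\xi\,,\qquad-5\leq\tau\leq0\,.
\]
Clearly $|V|\leq Ch$ and $V_x(0,0)=\ii\alpha$. The phase is stationary at $\xi=-x/2\tau$, with critical value $\theta:=-x^2/4t$. By the method of stationary phase, $V=O(h^\infty)$ where $-x/2\tau$ stays away from $\supp g$ and $(\tau,x)$ stays away from $(0,0)$. For $\tau$ in a compact subset of $[-5,0)$, the function $Ve^{-\ii\theta}/(\alpha h^{3/2})$ is slow, with bounds independent of $w$ and $\alpha$. In particular
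\begin{equation}\label{Vx}
V_x=O(h^{1/2})\quad\text{outside }\{\tau>-c,\ |x|<\eta\}\,,\ \text{for each fixed }\eta>0\,,
\end{equation}
and $V=O(h^\infty)$ for $x\in I'$ unless $\tau\in[-\pi,-4c]$.

Choose $\vartheta(\tau)$ in $C_c^\infty((-4,-3c))$, equal to $1$ on $[-\pi,-4c]$. Choose $\chi(x)$ in $C_c^\infty((x_+-2\pi,x_+))$, equal to $1$ near $[0,x_-]$. We regard $\chi V$ as a function on $\T$. Define
\[
A:=-\vartheta\chi''V\,,\qquad B:=-2\vartheta\chi'V\qquad\text{for }x\in I\,,
\]
and $A=B=0$ elsewhere. Then $\cL(\chi V)=A-B_x+O(h^\infty)$, and $\chi V=O(h^\infty)$ for $\tau\leq-4$. Therefore the solution $v$ of
\[
\cL v=A-B_x\,,\qquad v=0\ \text{ for }\tau\leq-4\,,
\]
satisfies $v=\chi V+O(h^\infty)$ for $\tau\leq0$. On $Q$, each of $v,A,B$ has the form
\begin{equation}\label{WKB}
\alpha h^{3/2}\,b(\tau,x)\,e^{\ii\theta}+O(h^\infty)\,,
\end{equation}
with $b$ slow, supported in $-4<\tau<-3c$, and with bounds independent of $w$ and $\alpha$. Since $\theta_x=-x/2t$, we obtain
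\begin{equation}\label{chirp}
v,A,B=\cO(\alpha h^{3/2})\,,\qquad v-\frac{2\ii t}x\,v_x=\cO(h^{5/2})\,.
\end{equation}

\subsection{Momentum and energy}
A force of the form $P_K(u)$ conserves momentum, so $A-B_x$ needs a correction. Fix $\psi\geq0$ smooth, supported in the interior of $I$, with $\int\psi=1$. For a real function $\lambda(\tau)$ vanishing for $\tau\leq-4$, set
\[
z:=\ii h^2\int_{-4}^\tau\lambda(\tau')S(h(\tau-\tau'))\psi\,d\tau'\,,\qquad u:=w+v+z\,.
\]
Then $u=w$ for $\tau\leq-4$, and for $-5\leq\tau\leq0$
\begin{equation}\label{forced}
\cL u=\ell_{\bar\su}+A+h\lambda\psi-B_x\,.
\end{equation}
We define
\[
e_0:=\langle A+h\lambda\psi,u_t\rangle+\langle B,u_{xt}\rangle\,,\qquad
e_1:=\langle A+h\lambda\psi,u_x\rangle+\langle B,u_{xx}\rangle\,.
\]

\begin{lemma}\label{lem:mom}
There is a slow function $\lambda$, supported in $\supp\vartheta$ and with $|\lambda|+|\lambda'|\leq C\alpha$, such that $\int_Ie_1\,dx=0$ for all $t\leq0$.
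\end{lemma}

\begin{proof}
The condition reads
\begin{align*}
\lambda\int_I\psi\Re(w+v+z)_x\,dx=&-\frac1h\int_I\langle A,v_x\rangle+\langle B,v_{xx}\rangle\,dx\\
&-\frac1h\int_I\langle A,(w+z)_x\rangle+\langle B,(w+z)_{xx}\rangle\,dx\,.
\end{align*}
In the first term on the right the phases $e^{\ii\theta}$ cancel. This term is slow, and it is bounded with its $\tau$-derivative by $C\alpha^2$. The second term is $O(h^\infty)(1+\sup|\lambda|)$, by repeated integration by parts in $x$. For the same reason, the integral on the left equals $\int\psi\Re w_x\,dx\geq1/M$ up to $O(h^\infty)+O(h^2\sup|\lambda|)$. For small $h$ the equation is thus solved by contraction in a ball of $C^0([-5,0])$. The right hand side vanishes outside $\supp\vartheta$, hence so does $\lambda$. The $m$-th $\tau$-derivative of $z/h^2$ involves only derivatives of $\lambda$ of order less than $m$. Differentiating the equation, we get by induction that $\lambda$ is slow, and we get the bound on $\lambda'$.
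\end{proof}

From now on $u$ is defined with this $\lambda$, so $z/h^2$ is slow. Together with \eqref{Vx}, this proves item $(iii)$ of Proposition \ref{prop:pulse}: for small $\eta$, the set $\{\tau>-c,\ |x|<\eta\}$ is contained in $\Omega$.

We now balance the energy. Let
\[
y:=\Re u\,,\qquad Y:=\pa_t-\frac{y_t}{y_x}\,\pa_x\,,\qquad\Pi(t,x):=\int_{x_-}^xe_1(t,x')\,dx'\,.
\]
On $Q$ we have $y_x\geq1/2M$, $y_x=\cO(1)$ and $y_t=\cO(h^{-1/2})$. So $Y$ maps $\cO(\kappa)$ into $\cO(\kappa h^{-2})$, and likewise for $\cO_w$. The integral curves of $Y$ are the level curves of $y$, along which $x$ varies by $O(h)$. Let $\beta$ be the real solution of
\begin{equation}\label{transport}
y_x\,Y\beta=e_0-\Pi_t\,,\qquad\beta=0\ \text{ for }\tau\leq-4\,.
\end{equation}
By Lemma \ref{lem:mom}, $\Pi$ and $\beta$ vanish for $x$ outside a fixed compact subset of the interior of $I$. For $\tau\geq-3c$ we have $A=B=\lambda=\Pi=0$ and $\beta=\beta_\infty(y)$, for a smooth compactly supported function $\beta_\infty$.

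\begin{lemma}\label{lem:form}
One has
\begin{equation}\label{Pibeta}
|\Pi|+|\beta|\leq C\alpha h\,,\qquad Y\Pi=\cO(\alpha)\,,\qquad Y\beta=\cO(\alpha)\,.
\end{equation}
Moreover $\widetilde A:=A+h\lambda\psi+\beta_x$, $\widetilde B:=B+\beta$ and $\phi:=\Pi+\beta y_x$ satisfy
\begin{equation}\label{form}
\widetilde A-\widetilde B_x=\cL u-\ell_{\bar\su}\,,\qquad d\phi=\langle\widetilde A,du\rangle+\langle\widetilde B,du_x\rangle\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{chirp}, $e_0=\cO(\alpha)$. By \eqref{WKB},
\[
e_1=h\,\mathsf m+h^{3/2}\Re(\mathsf n\,e^{\ii\theta})+O(h^\infty)\,,
\]
where $\mathsf m,\mathsf n$ are slow and supported in the interior of $I$ and in $\supp\vartheta$. The function $h\mathsf m$ collects the terms $\langle A,v_x\rangle$, $\langle B,v_{xx}\rangle$ and $h\lambda\psi\Re(w+z)_x$, so $|\mathsf m|+|\pa_\tau\mathsf m|\leq C\alpha$. Integrating the oscillatory term by parts repeatedly, we find
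\[
\Pi=h\int_{x_-}^x\mathsf m\,dx'+\cO_w(h^{5/2})\,.
\]
Hence $|\Pi|\leq C\alpha h$ and $\Pi_t=\cO(\alpha)$. As $\Pi_x=e_1=\cO(\alpha h)$, also $Y\Pi=\cO(\alpha)$. The bounds on $\beta$ follow from \eqref{transport}, integrated over a time at most $4h$.

The first identity in \eqref{form} is \eqref{forced}. For the second one we compute
\begin{align*}
\langle\widetilde A,du\rangle+\langle\widetilde B,du_x\rangle-d\phi
&=e_0\,dt+e_1\,dx-d\Pi+\beta_x\,dy-y_x\,d\beta\\
&=(e_0-\Pi_t-y_xY\beta)\,dt=0\,.\qedhere
\end{align*}
\end{proof}

\subsection{Recovering the time from the jet}
It remains to express $\phi,\widetilde A,\widetilde B$ as functions of the jet. The value of $u$ alone is not enough. Indeed $u_t$ has size $h^{-1/2}$, so $u$ determines $t$ only up to $h^{3/2}$, while the wave oscillates on the time scale $h^2$. We use the gradient and \eqref{chirp} to remove this error.

By (B2), $w$ is a diffeomorphism of a neighbourhood of $\{0\}\times I'$ onto its image. Let $\su\mapsto(\st(\su),\sx(\su))$ be its inverse. Near $Jw(0,I')$ define
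\[
\zeta:=\sfp-w_x(\st,\sx)\,,\qquad\sT_0(\su,\sfp):=\frac{\st(\su)}{1+d\st_\su(2\ii\zeta/\sx)}\,,
\]
and consider the region
\[
\mathcal R:=\big\{\sx\in I\,,\ -\tfrac92h\leq\st\leq-ch\,,\ |\zeta|\leq3h^{1/2}\big\}\,.
\]

\begin{lemma}\label{lem:read}
There is a smooth map $\Psi:\mathcal R\to Q$ such that $y\circ\Psi=\Re\su$, $\Psi=(\st,\sx)+O(h^{3/2})$, and $\Psi(Ju(t,x))=(t,x)$ whenever $(t,x)\in Q$ and $Ju(t,x)\in\mathcal R$. Its time component $\sT$ satisfies
\begin{equation}\label{Tbounds}
|\nabla_\sfp\sT|\leq Ch\,,\qquad|\nabla_\sfp^2\sT|\leq1\,.
\end{equation}
\end{lemma}

\begin{proof}
On $Q$, Taylor's formula and \eqref{chirp} give
\[
\st(u)=t+d\st_w(v+z)+\cO_w(h^3)\,,\qquad\zeta(Ju)=v_x+\cO_w(h^{3/2})\,,
\]
\[
t\,d\st_u\big(2\ii\zeta(Ju)/\sx(u)\big)=d\st_w(v)+\cO_w(h^{5/2})\,.
\]
The terms containing $v$ cancel in $\sT_0(Ju)-t$, and the denominator of $\sT_0(Ju)$ is $1+\cO_w(h^{1/2})$. Thus
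\[
\sT_0(Ju)=t+d\st_w(z)+\cO_w(h^{5/2})\,.
\]
Since $z/h^2$ is slow, we deduce
\begin{equation}\label{mono}
\sT_0(Ju)=t+O(h^2)\,,\qquad Y[\sT_0(Ju)]=1+\cO_w(h^{1/2})\,.
\end{equation}
So $\sT_0(Ju)$ is strictly increasing along each level curve of $y$. On $\mathcal R$ we have $\sT_0=\st+O(h^{3/2})$. We define $\Psi(\su,\sfp)$ as the unique point of $Q$ where $y=\Re\su$ and $\sT_0(Ju)=\sT_0(\su,\sfp)$. It is smooth by the implicit function theorem. We have $\sT=\st+O(h^{3/2})$, and the estimate on the space component follows from $y=\Re w+O(h^{3/2})$.

For fixed $\su$ we can write $\sT=\Theta(\sT_0)$, where $\Theta'=1+o(1)$ and $\Theta''=O(h^{-3/2})$ by \eqref{mono}. By (B2), $|d\st|\leq C$. Since $|\st|\leq5h$, we get $|\nabla_\sfp\sT_0|+|\nabla_\sfp^2\sT_0|\leq Ch$. The chain rule gives \eqref{Tbounds}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pulse}}
{\bf The nonlinearity.} On $\mathcal R$ we set
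\begin{equation}\label{K0}
K_0(\su,\sfp):=\phi+\langle\widetilde A,\su-u\rangle+\langle\widetilde B,\sfp-u_x\rangle\,,
\end{equation}
where all functions of $(t,x)$ are evaluated at $\Psi(\su,\sfp)$. At that point $\su-u$ is purely imaginary, while $\lambda\psi$ and $\beta_x$ are real. Therefore
\begin{equation}\label{K0bis}
K_0=\Pi+\beta\Re\sfp+\langle A,\su-u\rangle+\langle B,\sfp-u_x\rangle\,.
\end{equation}
This function vanishes for $\st\leq-4h$ and for $\sx$ near the endpoints of $I$. For $\st\geq-2ch$ it equals the null Lagrangian $\beta_\infty(\Re\su)\Re\sfp$, and we use this formula to extend it to $\st\leq3h$. The function
\[
K:=2\,\chi_0(\st/h)\,\chi_0(|\zeta|/h^{1/2})\,K_0\,,
\]
extended by zero, belongs to $C_c^\infty(\C^2)$. Its support lies within $O(h^{1/2})$ of $Jw(0,I)$, hence in $\cN(F)$, and it does not meet $\cD\times\C$.

{\bf The Hessian.} For fixed $\su$, the point $\Psi(\su,\sfp)$ moves on one level curve of $y$. Let $\cK(t,\sfp)$ be the expression \eqref{K0bis} evaluated at the point of this curve with time $t$, so that $K_0=\cK(\sT,\sfp)$. The function $\cK$ is affine in $\sfp$, and $\pa_t$ acts on its coefficients as $Y$. At $t=\sT$ we have $|\su-u|+|\sfp-u_x|\leq Ch^{1/2}$ by Lemma \ref{lem:read}, and $|\sfp|\leq C$. Moreover $Yu,Yu_x=\cO(h^{-3/2})$. By \eqref{chirp} and \eqref{Pibeta}, at $t=\sT$,
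\[
|\cK|+|\nabla_\sfp\cK|\leq C\alpha h\,,\quad|\pa_t\cK|\leq C\alpha\,,\quad
|\pa_t\nabla_\sfp\cK|\leq C\alpha h^{-1/2}\,,\quad|\pa_t^2\cK|\leq C\alpha h^{-2}\,.
\]
Using \eqref{Tbounds} we obtain
\[
|K_0|+|\nabla_\sfp K_0|\leq C\alpha h\,,\qquad|\nabla_\sfp^2K_0|\leq C\alpha\,,
\]
and the same bounds clearly hold for the extension. Each $\sfp$-derivative of the cut-off function costs $Ch^{-1/2}$. Hence $|K|\leq C\alpha h$ and $|\nabla_\sfp^2K|\leq C\alpha$. We also have $|\zeta(Ju)|\leq C\alpha h^{1/2}$ on $Q$. We now fix $\alpha$ so that $C\alpha\leq\min(\gamma,1/2)$ in these estimates. This proves $(ii)$, and it ensures that both cut-off functions equal $1$ near $Ju(Q)$.

{\bf The equation.} For $-5h\leq t\leq0$ we have $Ju\in\cN(F)$. Inside $\Omega$ this follows from (B1). Outside $\Omega$ it follows from $(iii)$, since $Ju$ is then close to the compact set $Jw(0,\T)\subset\cN(F)$. So $P_F(u)=\ell_{\bar\su}$ at these times.

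We next make an observation. Suppose that $t\leq0$ and that $Ju(t,x)$ is within $o(1)$ of $Jw(0,I)$. Then $(t,x)\notin\Omega$ by (B1), so $Jw(t,x)$ is also within $o(1)$ of $Jw(0,I)$. By freshness and compactness,
\begin{equation}\label{near}
(t,x)\ \text{is within}\ o(1)\ \text{of}\ \{0\}\times I\,,\qquad(\st,\sx)(u(t,x))=(t,x)+O(h^{3/2})\,.
\end{equation}
It follows that $Ju$ meets $\supp K$ only at points of $Q$. Outside $Q$ we thus have $P_K(u)=0$, and $\cL u=P_F(u)$ by \eqref{forced}.

Let $(t,x)\in Q$ with $Ju(t,x)$ in the interior of $\mathcal R$, and differentiate \eqref{K0} at this jet. The differences $\su-u$ and $\sfp-u_x$ vanish there, and the terms containing $d\Psi$ cancel by the second identity in \eqref{form}. Hence $dK_0=\langle\widetilde A,d\su\rangle+\langle\widetilde B,d\sfp\rangle$, which means that $K_{\bar\su}(Ju)=\widetilde A$ and $K_{\bar\sfp}(Ju)=\widetilde B$. By the first identity in \eqref{form},
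\[
P_K(u)=\cL u-\ell_{\bar\su}\,.
\]
At the other points of $Q$ both sides are zero, because $K$ is either zero or a null Lagrangian near the jet, and the force in \eqref{forced} vanishes. So $u$ solves \eqref{eq} with $F+K$. The same description of $K$ shows that $Ju\in\cN(F+K)$ for $-ch\leq t\leq0$.

{\bf Persistence of the assumptions.} Primitivity and (B1) persist because $u-w\to0$ uniformly. On $[-ch,0]\times I'$ we have $v=O(h^\infty)$, so $u-w\to0$ in $C^1$ there, and the strict inequalities in (B2) persist with the same $M$. Finally suppose that $Ju(t,x)=Ju(0,x')$, with $t\leq0$ and $x'\in I$. By \eqref{near}, $x\in I'$ and $t=O(h^{3/2})$. On the rectangle $[-ch,0]\times I'$ the map $(\st,\sx)\circ u$ is $C^1$-close to the identity, hence injective. So $(t,x)=(0,x')$, and the points of $\{0\}\times I$ are fresh for $u$. This proves $(i)$. \qed

\section{Proof of the main Theorem \ref{main}}\label{sec:5}
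We first superpose many pulses in order to pass from one admissible configuration to another one with a larger gradient.

\begin{lemma}{\bf (Iterative step).}\label{lem:iter}
Let $(F,w,t_*,x_0,\cD)$ be admissible, with $|\nabla_\sfp^2F|\leq\gamma$, and let $R>0$, $0<\e<t_*$. There is an admissible configuration $(F+K,u,t_*',x_0',\cD')$ such that:

\noindent$(i)$ $|\nabla_\sfp^2(F+K)|\leq\gamma$, $|K|\leq\e$, and $K$ is supported within distance $\e$ of $Jw(t_*,x_0)$;

\noindent$(ii)$ $t_*-\e<t_*'\leq t_*$, $u=w$ for $t\leq t_*-\e$, and $|u-w|\leq\e$;

\noindent$(iii)$ $|u_x(t_*',x_0')|>R$.
\end{lemma}

\begin{proof}
By (A3), $w$ is injective near $(t_*,x_0)$ and $w_x(t_*,x_0)\neq0$. Choose a point $x_*$ with $w(t_*,x_*)\in\cD\setminus\{w(t_*,x_0)\}$, and a disc $\cD'\subset\cD$ centred at $w(t_*,x_*)$ whose closure does not contain $w(t_*,x_0)$. After a translation in $x$ and a rotation of the $\su$-plane, we may assume that $x_*=0$ and $w_x(t_*,x_0)>0$. By compactness and local injectivity, $(t_*,x)$ is fresh for all $x$ near $x_0$. So (B1) and (B2) hold, with the disc $\cD'$, for some $M$ and a short interval $I$ around $x_0$. We take $I$ so short that $Jw(t_*,I)$ lies within $\e/2$ of $Jw(t_*,x_0)$.

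Starting from $(F_0,w_0):=(F,w)$, we apply Proposition \ref{prop:pulse} repeatedly with the same $I,M,\cD'$, hence with the same $\alpha$. We obtain pairs $(F_j,w_j)$, parameters $h_j$ and sets $\Omega_j$. Each new term is supported in $\cN(F_{j-1})$, where $\nabla_\sfp^2F_{j-1}=0$, so $|\nabla_\sfp^2F_j|\leq\gamma$ for all $j$. Let
\[
m_j:=\max_{[0,t_*]\times\T}\cM(Jw_j)\,.
\]
We choose the $h_j$ successively so small that $4h_j<\e$, that $F_j-F$ and $w_j-w$ satisfy the bounds and the support condition in $(i)$ and $(ii)$, and that
\[
\cM(Jw_j)\leq m_{j-1}+2^{-j}\ \text{ outside }\Omega_j\,,\qquad
\Im\pa_x(w_j-w_{j-1})(t_*,0)\geq\alpha/2\,.
\]
The last condition gives $m_j\to\infty$. So there are arbitrarily large $j$ with $m_j>m_{j-1}+2^{-j}$. Fix one with $m_{j-1}>R^2+\sup_{\cD'}|\ell|$, and let $\cU:=\{\cM>m_{j-1}+2^{-j}\}$.

The jet $Jw_j$ meets $\cU$, and it does so only at points of $\Omega_j$. At a time when this happens, the points of $I$ are not in $\Omega_j$. By \eqref{jac} there is therefore a point where $Jw_j\in\cU$ and $\Jac w_j\neq0$. Lemma \ref{lem:fresh}, with $T=t_*$ and $T'=t_*-ch_j$, gives a fresh point $(t_*',x_0')\in\Omega_j$ with the same two properties. The configuration $(F_j,w_j,t_*',x_0',\cD')$ is admissible and satisfies $(i)$-$(iii)$.
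\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
For $j\geq1$ let $b_j:=4^{-j}$, and let $\mathbb D_j$ be the open disc of centre $b_j$ and radius $b_j/2$. The annuli $\{b_j/2\leq|\su|\leq3b_j/2\}$ are disjoint. Choose a smooth radial function $W$ which equals $W_j:=e^{-1/b_j}$ on the $j$-th annulus, equals $|\su|^2$ for $|\su|\geq1$, is positive for $\su\neq0$ and is flat at $0$. It suffices to interpolate between consecutive annuli with a rescaled fixed profile. We build the $j$-th singular solution with values in $\mathbb D_j$.

{\bf The first configuration.} By \eqref{datum} we can choose $\epsilon_j>0$, depending only on $j$, such that $\epsilon_j\rho\leq b_j/4$ and $\epsilon_j\|v^{\rm in}\|_{H^{j+1}}\leq b_j$. Apply Proposition \ref{prop:cascade} with $s=j+1$ and $R=(j+2)/\epsilon_j$, and call $G^{(j)}$ the resulting potential. Set
\[
w_0:=b_j+\epsilon_jv\,,\qquad G_j(\su):=\epsilon_j^2\delta\,G^{(j)}\big((\su-b_j)/\epsilon_j\big)\,,
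\]
with $\delta$ so small that $\|G_j\|_{C^j}\leq W_j/2$. The function $G_j$ is supported in $\mathbb D_j$. We obtain an admissible configuration $(F_0,w_0,t_0,x_0,\cD_0)$ with $F_0:=W_j+G_j$ and
\[
\|w_0(0)\|_{H^{j+1}}\leq2b_j\,,\qquad|w_0-b_j|<b_j/4\,,\qquad|\pa_xw_0(t_0,x_0)|>j+2\,.
\]

{\bf The singular solution.} By Lemma \ref{lem:iter} we define inductively admissible configurations $(F_n,w_n,t_n,x_n,\cD_n)$ with $|\pa_xw_n(t_n,x_n)|>j+n+2$. In the passage from $n$ to $n+1$ we use a parameter $\e_n\leq2^{-n-4}\gamma b_j$, so small that $\tau_n:=t_n-\e_n$ satisfies
\begin{equation}\label{large}
\tau_n>\tau_{n-1}\,,\qquad|\pa_xw_n(\tau_n,x_n)|>j+n+2\,,
\end{equation}
where $\tau_{-1}:=0$. This is possible because $t_n>\tau_{n-1}$. The difference $F_{n+1}-F_n$ is supported in $\mathbb D_j\times\{|\sfp|>j+n+1\}$. Hence
\[
K_j:=\sum_{n\geq0}(F_{n+1}-F_n)
\]
is a locally finite sum. It is smooth, supported in $\mathbb D_j\times\{|\sfp|>j+1\}$, and it satisfies $|K_j|\leq\gamma$ and $|\nabla_\sfp^2K_j|\leq\gamma$.

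The times $\tau_n$ increase to a limit $T_j\leq t_0$, and $w_m=w_n$ on $[0,\tau_n]$ for all $m\geq n$. They define a function $u^{(j)}\in C^\infty([0,T_j)\times\T)$ with values in $\mathbb D_j$. On $[0,\tau_n]$ it solves \eqref{eq} with $F_m$ for every $m\geq n$, and its jets are bounded. So it solves \eqref{eq} with $W_j+G_j+K_j$. By \eqref{large}, $\|u^{(j)}_x(\tau_n)\|_{L^\infty}\to\infty$.

{\bf Conclusion.} Define
\[
G:=W+\sum_{j\geq1}G_j\,,\qquad K:=\sum_{j\geq1}K_j\,.
\]
The $G_j$ have disjoint supports and $\|G_j\|_{C^j}\leq W_j/2$, so $G$ is smooth, flat at $0$, and $G\geq W/2$. The sum defining $K$ is locally finite and its terms have disjoint supports. This proves $(i)$ and $(ii)$.

On $\mathbb D_j\times\C$ we have $G+K=W_j+G_j+K_j$, so $u^{(j)}$ solves \eqref{eq} with $F=G+K$. Its datum is a trigonometric polynomial of norm at most $2b_j$ in $H^{j+1}$, and $|u^{(j)}|\leq2b_j$. Since $|K|\leq\gamma|\sfp|^2$ and $G\geq0$, conservation of energy gives
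\[
(1-\gamma)\|u^{(j)}_x(t)\|_{L^2}^2\leq H(u^{(j)}(0))\longrightarrow0\qquad\text{as }j\to\infty\,.
\]
Given $s$ and $\e$, item $(iii)$ therefore holds with $u=u^{(j)}$ and $j$ large. For $d\geq2$ we take $F=G(u)+K(u,\pa_{x_1}u)$ and regard $u^{(j)}(t,x_1)$ as a function on $\T^d$.
\end{proof}

\end{document}
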